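\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumbq}{\sideset{}{^\flat}\sum_{\chi \Mod q}}
\newcommand{\sumsq}{\sideset{}{^*}\sum_{\chi \Mod q}}
\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\cb}{\overline{\chi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tQ}{\widetilde{\mathcal{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
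\newcommand{\Lat}{\mathcal{L}}

\begin{document}
\title{The sixth moment of Dirichlet $L$-functions without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2024, Chandee, Li, Matom\"aki and Radziwi\l\l{} evaluated the sixth moment of $L(\frac12,\chi)$ over the even primitive characters of conductor about $Q$, with an error term $O(Q^{2-11/1196+\eps})$. Their proof needs the Kuznetsov formula, the spectral large sieve and the Kim--Sarnak bound. We give a short proof that uses none of these, and obtain the error term $O(Q^{2-1/20+\eps})$.

The unbalanced sums are estimated by Poisson summation on plane lattices, and the off-diagonal main terms are identified by symmetry instead of being computed.
\end{abstract}

\maketitle

\section{Introduction}

Few moments of $L$-functions can be evaluated asymptotically. For the Riemann zeta function the classical cases are the second moment, due to Hardy and Littlewood, and the fourth, due to Ingham (see \cite[Chapter VII]{Ti}). Keating and Snaith \cite{KS} predicted the leading term of every moment, and Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicted the full main term in many families.

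For Dirichlet $L$-functions to a prime modulus, Young \cite{Y4} evaluated the fourth moment with a power saving. One can go further by averaging over the moduli $q\le Q$. Huxley \cite{Hu} deduced from the large sieve that the sixth moment is then $O(Q^2\log^9Q)$. Conrey, Iwaniec and Soundararajan \cite{CIS} found an asymptotic formula at the price of a short integration along the critical line. That integration suppresses the terms $\chi(m)\cb(n)$ in which $m$ and $n$ have very different sizes. Chandee, Li, Matom\"aki and Radziwi\l\l{} \cite{CLMR} succeeded in bounding these unbalanced terms, and so reached the central point. Their main theorem has the following consequence. The symbol $\flat$ restricts a sum to the even primitive characters, whose number is $\phi^\flat(q)$.

\begin{corollary}[\cite{CLMR}]\label{cor:main}
Put $a_3=\prod_p(1-\frac1p)^4(1+\frac4p+\frac1{p^2})$. For $Q\to\infty$ one has
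\[
\sum_{q\le Q}\ \sumbq |L(\tfrac12,\chi)|^6\sim 42a_3\sum_{q\le Q}\phi^\flat(q)\frac{(\log q)^9}{9!}\prod_{p\mid q}\frac{(1-\frac1p)^5}{1+\frac4p+\frac1{p^2}}.
\]
\end{corollary}

In \cite{CLMR} the unbalanced terms are treated with the Kuznetsov formula and the large sieve inequalities of Deshouillers and Iwaniec \cite{DI}. The argument needs an exponent below $1/7$ towards Selberg's eigenvalue conjecture, which Kim and Sarnak \cite{Kim} provide. A further long argument handles the terms created by sifting for primitive characters, and the main terms are taken from the calculation in \cite[Section 10]{CIS}. The recent work of Chen and Lin \cite{CL} on a related moment also follows the spectral route.

We reprove the main theorem of \cite{CLMR}, with shifts and with a smaller error term, as Theorem~\ref{thm:main} below. Apart from textbook facts, the inputs are the classical large sieve, the fourth moment of $\zeta$, and the bounds of Weil and Deligne, each of the last two being used once. The proof of the theorem assumes no result of \cite{CIS} or \cite{CLMR}.

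\subsection{Outline of the proof}

We must average $d_3(m)d_3(n)\chi(m)\cb(n)/\sqrt{mn}$ over the family, for $mn\le Q^{3}$ and, say, $m\ge n$.

Suppose first that $m/n>Q^{4/5}$. As in \cite{CLMR}, write $m=m_1m_2g$, where $g\asymp G$ is the shortest factor. If $G>Q^{17/20}$, then Poisson summation in all three factors and Deligne's bound suffice. Otherwise we dualize only $m_1$ and $m_2$, and merge the dual variables with $n$ into one variable $k$. From here on we leave \cite{CLMR}. By Cauchy's inequality we need to beat the large sieve bound $Q^4\|b\|^2$ for
\[
\sum_{k\le K}\Big|\sum_{q\asymp Q}\sum_{g\asymp G}b_gS(k,\overline g;q)\Big|^2 ,
\]
and by positivity we may enlarge $K$ to nearly $Q^2$. Poisson summation in $k$ leaves pairs of fractions with denominators $q_1,q_2$ and a small determinant $h\ll Q^2/K$. For $h=1$ we meet $K$ times
\[
\sum_{g_1,g_2\asymp G}b_{g_1}\overline{b_{g_2}}\sum_{q_1,q_2\asymp Q}\ex\Big(\frac{q_2\overline{g_1}}{q_1}+\frac{q_1\overline{g_2}}{q_2}\Big).
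\]
Parseval's identity bounds this by $Q(Q+G)\|b\|^2$, which only recovers the large sieve. However, by reciprocity the summand is essentially a function of $(q_1,q_2)$ modulo $g_1g_2$, and this function is its own Fourier transform. So Poisson summation in $(q_1,q_2)$ returns $(Q/G)^2$ times the same sum, with $Q$ replaced by $G^2/Q$. Now Parseval gives $QG\|b\|^2$, and we have saved $Q/G$.

For $m/n\le Q^{4/5}$ we use the method of \cite{CIS} and switch to the complementary divisor. We show only that the off-diagonal main terms are constant multiples of certain powers of $Q$. The moment is symmetric in the six shifts and distinct powers of $Q$ are linearly independent, so the diagonal term determines all the constants.

Several other ingredients have precedents. Cauchy's inequality followed by Poisson summation was used to exploit root numbers by Luo \cite{Luo}, following an idea of Iwaniec, and again in \cite{CL}; there the moduli are required to factor. Lengthening a sum by positivity is a device from Heath-Brown's quadratic large sieve \cite{HB}. Young \cite{YE} combines it with the dualization of a sum over fractions in his large sieve for rationals, which is the closest relative of Section~\ref{sec:kloo} that we know. The alternation of reciprocity with a summation formula is familiar from work such as \cite{BK}.

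\section{Shifted moments}

We keep the notation of \cite{CIS,CLMR}. For an even primitive character $\chi$ modulo $q>1$, the entire function
\[
\Lambda(\tfrac12+s,\chi)=(q/\pi)^{s/2}\,\Gamma(\tfrac14+\tfrac s2)L(\tfrac12+s,\chi)
\]
equals $\epsilon_\chi\Lambda(\frac12-s,\cb)$, with $|\epsilon_\chi|=1$. Given $\al=(\alpha_1,\alpha_2,\alpha_3)$ and $\be=(\beta_1,\beta_2,\beta_3)$, put $\alpha_{3+j}=\beta_j$ and
\begin{equation}\label{eq:sym}
\Lambda(\chi;\al,\be)=\prod_{j=1}^3\Lambda(\tfrac12+\alpha_j,\chi)\Lambda(\tfrac12-\beta_j,\cb)=\epsilon_\chi^{-3}\prod_{j=1}^6\Lambda(\tfrac12+\alpha_j,\chi).
\end{equation}
The last expression is symmetric in all six shifts. To describe the main term, set
\[
\delta=\frac12\sum_{j=1}^3(\alpha_j-\beta_j),\qquad
\mathcal G(s)=\prod_{j=1}^3\Gamma\Big(\frac{s+\alpha_j}2\Big)\Gamma\Big(\frac{s-\beta_j}2\Big),
\]
\[
\sigma(m;\al)=\sum_{m_1m_2m_3=m}m_1^{-\alpha_1}m_2^{-\alpha_2}m_3^{-\alpha_3},\qquad
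\lambda(m,n)=\sigma(m;\al)\sigma(n;-\be),
\]
\[
\mathcal B_p(s)=\sum_{r\ge0}\frac{\lambda(p^r,p^r)}{p^{2rs}},\qquad
\mathcal Z(s)=\prod_{i,j=1}^3\zeta(2s+\alpha_i-\beta_j).
\]
Let $\mathcal Z_p$ be the Euler factor of $\mathcal Z$ at $p$, and put $\mathcal A=\prod_p\mathcal B_p/\mathcal Z_p$ and $\mathcal B_q=\prod_{p\mid q}\mathcal B_p$. Define
\[
\Q(q;\al,\be)=\Big(\frac q\pi\Big)^{\delta}\mathcal G(\tfrac12)\frac{\mathcal A(\frac12)\mathcal Z(\frac12)}{\mathcal B_q(\frac12)}.
\]
For each of the twenty three-element sets $I\subset\{1,\dots,6\}$, let $\Q_I(q)$ and $\delta_I$ be the values of $\Q$ and $\delta$ at the pair of triples $(\alpha_j)_{j\in I}$, $(\alpha_j)_{j\notin I}$. The mean value predicted in \cite{CFKRS} is
\[
\tQ(q;\al,\be)=\sum_I\Q_I(q).
\]
It is holomorphic for small shifts. Indeed, its product with $\prod_{i<j}(\alpha_i-\alpha_j)$ is holomorphic and antisymmetric, and is therefore divisible by $\prod_{i<j}(\alpha_i-\alpha_j)$.

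\begin{thm}\label{thm:main}
Let $\Psi$ be a smooth function supported on $[1,2]$, and let $\eps>0$. There is an $\eta>0$ such that, uniformly for $Q\ge3$ and $|\alpha_j|,|\beta_j|\le\eta$,
\[
\sum_q\Psi\Big(\frac qQ\Big)\sumbq\Lambda(\chi;\al,\be)=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\tQ(q;\al,\be)+O\big(Q^{2-\frac1{20}+\eps}\big).
\]
\end{thm}

\begin{rem}
Shifts of size $O(1/\log Q)$ are allowed as soon as $Q$ is large, and $\frac1{20}>\frac{11}{1196}$. Thus Theorem~\ref{thm:main} contains \cite[Theorem 2.1]{CLMR}. To obtain Corollary~\ref{cor:main} one sets the shifts equal to zero, evaluates $\tQ(q;\mathbf 0,\mathbf 0)$ as in \cite{CFKRS}, and removes the smoothing by positivity.
\end{rem}

\section*{Notation and conventions}

We take $\eps$ small, $\eta=\eps/100$, and $Q$ large in terms of $\eps$. Except at the end of Section~\ref{sec:proof}, the shifts satisfy
\begin{equation}\label{eq:shifts}
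|\alpha_j|\le6\eta,\qquad |\alpha_i-\alpha_j|\ge\eta\qquad(1\le i,j\le6,\ i\ne j).
\end{equation}
All estimates are uniform in such shifts, and implied constants may depend on $\eps$ and $\Psi$. We write $X\lesssim Y$ for $X\ll Q^{O(\eps)}Y$, the constant in the exponent being absolute. A star restricts a sum to primitive characters or to reduced classes. We put $\ex(x)=e^{2\pi ix}$ and $\|b\|^2=\sum|b_g|^2$. Mellin and Fourier transforms are denoted by $\widetilde f$ and $\widehat f$. The Gauss, Ramanujan and Kloosterman sums are $\tau(\chi)$, $\fr_d(k)$ and $S(m,n;c)$.

A smooth function $F(x_1,\dots,x_r)$ is \emph{flat at} $(X_1,\dots,X_r)$ if it is supported where $x_i\asymp X_i$ for all $i$, and each of its iterated derivatives with respect to the operators $x_i\partial/\partial x_i$ is $O(1)$. If $F(\mathbf x,y_1,y_2)$ is smooth and supported where $y_i\asymp Y_i$, then Mellin inversion gives
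\begin{equation}\label{eq:sep}
F(\mathbf x,y_1,y_2)=\iint F_{\mathbf t}(\mathbf x)\,y_1^{it_1}y_2^{it_2}\frac{dt_1\,dt_2}{(1+t_1^2)(1+t_2^2)},
\end{equation}
where $4\pi^2F_{\mathbf t}$ is the Mellin transform of $\prod_i\big(1-(y_i\partial/\partial y_i)^2\big)F$ at $(-it_1,-it_2)$. In particular the $F_{\mathbf t}$ are uniformly flat when $F$ is flat. We call this \emph{separating} $y_1$ and $y_2$.

\section{Preliminary setup}

\subsection{Standard lemmas}

Put
\[
\gamma(s)=\pi^{-\delta-3s}\mathcal G(\tfrac12+s)\prod_{i,j=1}^3\Big(1-\frac{4s^2}{(\alpha_i-\beta_j)^2}\Big),\qquad
W(x)=\frac1{2\pi i}\int_{(1)}\gamma(s)x^{-s}\frac{ds}s .
\]
As in \cite{CIS}, the polynomial factor is there to cancel poles. The function $\gamma$ is holomorphic for $\tRe s\ge-\frac14$ and decays exponentially in vertical strips. Moving the contour gives $x^jW^{(j)}(x)\ll_{j,A}(1+x)^{-A}$.

\begin{lem}\label{lem:afe}
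We have $\Lambda(\chi;\al,\be)=\Lambda_0(\chi;\al,\be)+\Lambda_0(\chi;\be,\al)$, where
\[
\Lambda_0(\chi;\al,\be)=q^\delta\sum_{m,n\ge1}\frac{\lambda(m,n)\chi(m)\cb(n)}{\sqrt{mn}}W\Big(\frac{mn}{q^3}\Big).
\]
\end{lem}

\begin{proof}
Multiply $\prod_j\Lambda(\frac12+s+\alpha_j,\chi)\Lambda(\frac12+s-\beta_j,\cb)$ by the even polynomial in $\gamma$, and integrate against $ds/(2\pi is)$ on $\tRe s=1$. The result is $\Lambda_0(\chi;\al,\be)$. The residue at $0$ is $\Lambda(\chi;\al,\be)$, and by the functional equation the integral on $\tRe s=-1$ is $-\Lambda_0(\chi;\be,\al)$.
\end{proof}

M\"obius inversion of the orthogonality relations gives
\begin{equation}\label{eq:orth}
\sumsq\chi(m)\cb(n)=\sum_{\substack{dr=q\\ r\mid m-n}}\mu(d)\phi(r)\qquad\text{for }(mn,q)=1.
\end{equation}
Even characters are detected by $\frac12(1+\chi(-1))$. In particular $\phi^\flat(q)=\frac12\phi^*(q)+O(1)$, where $\phi^*=\mu*\phi$.

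\begin{lem}\label{lem:sixth}
For $R\ge1$ and $\frac12\le\sigma\le\frac34$,
\[
\sum_{r\le R}\ \sum_{\substack{\psi\Mod r\\ \psi\ne\psi_0}}\int_{\mathbb R}|L(\sigma+it,\psi)|^6\frac{dt}{1+t^2}\ll R^{2+\eps}.
\]
\end{lem}

\begin{proof}
Gallagher's form of the large sieve \cite{Ga} states that, for $F,T\ge1$,
\[
\sum_{f\le F}\ \sumstar_{\psi\Mod f}\int_{-T}^T\Big|\sum_{n\le N}a_n\psi(n)n^{it}\Big|^2dt\ll(F^2T+N)\|a\|^2 .
\]
For $1<f\le F$ and $|t|\le T$, the approximate functional equation \cite[Theorem 5.3]{IK} reduces $L(\sigma+it,\psi)^3$ in the usual way to such polynomials, with $N\le(FT)^{3/2+\eps}$ and $|a_n|\le d_3(n)/\sqrt n$. Hence the sixth moment over this range is $\ll(FT)^{O(\eps)}F^2T^{3/2}$. A primitive character of conductor $f$ induces at most $R/f$ of the characters in the lemma, and the missing Euler factors are $O(R^\eps)$. Now sum over dyadic $F$ and $T$, and rename $\eps$.
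\end{proof}

\begin{lem}\label{lem:WD}
We have $S(1,1;c)\ll c^{1/2+\eps}$. For $(n,q)=1$ we also have
\[
\mathrm{Kl}_3(n;q):=\sum_{\substack{x,y,z\Mod q\\ xyz\equiv n}}\ex\Big(\frac{x+y+z}q\Big)\ll q^{1+\eps}.
\]
\end{lem}

The first bound is Weil's \cite[Corollary 11.12]{IK}. The second is Deligne's, extended to all moduli by Smith \cite[Theorem 6]{Sm}.

\subsection{Dissection}

Let $w_x(q)=\Psi(q/Q)q^\delta W(x/q^3)$. The average of $\Lambda_0(\chi;\al,\be)$ over the family is
\begin{equation}\label{eq:M0}
\sum_{m,n}\frac{\lambda(m,n)}{\sqrt{mn}}\Delta(m,n),\qquad \Delta(m,n)=\sum_qw_{mn}(q)\sumbq\chi(m)\cb(n).
\end{equation}
The terms with $mn>Q^{3+\eps}$ are negligible, and we drop or restore them without comment. Put $Z=Q^{4/5}$. Choose an even smooth function $U$ with bounded derivatives, such that $U(u)=1$ for $|u|\le\log Z$ and $U(u)=0$ for $|u|\ge1+\log Z$. We write \eqref{eq:M0} as
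\[
\mathcal D+\mathcal{BS}+\mathcal{US}.
\]
Here $\mathcal D$ consists of the terms $m=n$. The balanced sum $\mathcal{BS}$ and the unbalanced sum $\mathcal{US}$ consist of the terms $m\ne n$, weighted by $U(\log\frac mn)$ and $1-U(\log\frac mn)$ respectively.

\begin{prop}\label{prop:diag}
There is a number $C_0$, depending only on $\Psi$ and the shifts, such that
\[
\mathcal D=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\Q(q;\al,\be)+O(Q^{7/4})=C_0Q^{2+\delta}+O(Q^{7/4}).
\]
\end{prop}

\begin{prop}\label{prop:bal}
There are numbers $C_{ij}$, depending only on $\Psi$ and the shifts, such that
\[
\mathcal{BS}-\sum_{i,j=1}^3C_{ij}Q^{2+\delta-\alpha_i+\beta_j}\lesssim Q^{39/20}.
\]
\end{prop}

\begin{prop}\label{prop:unbal}
We have $\mathcal{US}\lesssim Q^{39/20}$.
\end{prop}

These are proved in Section~\ref{sec:diag}, Section~\ref{sec:bal} and Sections~\ref{sec:unbal}--\ref{sec:kloo} respectively.

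\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mathcal M(Q)$ be the left side of the formula in the theorem. Fix shifts that satisfy \eqref{eq:shifts} and for which the twenty numbers $\delta_I$ are distinct. The exponents $\delta$ and $\delta-\alpha_i+\beta_j$ are the ten $\delta_I$ with $|I\cap\{1,2,3\}|\ge2$, and exchanging $\al$ with $\be$ gives the other ten. So Lemma~\ref{lem:afe} and the three propositions yield
\begin{equation}\label{eq:exp}
\mathcal M(Q)-\sum_IC_IQ^{2+\delta_I}\lesssim Q^{39/20}
\end{equation}
with coefficients $C_I$ independent of $Q$. For $I=\{1,2,3\}$ they also yield
\begin{equation}\label{eq:CI}
C_IQ^{2+\delta_I}=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\Q_I(q)+O(Q^{7/4}).
\end{equation}

The coefficients in \eqref{eq:exp} are unique. For if $\sum_Ic_IQ^{\delta_I}\ll Q^{-1/30}$ as $Q\to\infty$, then
\[
\int_1^\infty\sum_Ic_IQ^{\delta_I-s-1}\,dQ=\sum_I\frac{c_I}{s-\delta_I}
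\]
extends holomorphically to $\tRe s>-\frac1{30}$, and so every $c_I$ is zero. Now take any $I$, and reorder the shifts so that those indexed by $I$ come first. By \eqref{eq:sym} this does not change $\mathcal M(Q)$, so by uniqueness it does not change the coefficient of $Q^{2+\delta_I}$. Hence \eqref{eq:CI} holds for every $I$, and
\begin{equation}\label{eq:final}
\mathcal M(Q)-\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\tQ(q;\al,\be)\lesssim Q^{39/20}.
\end{equation}
The implied constant comes from the three propositions, so it does not depend on the spacing of the $\delta_I$.

Every point of the torus $|\alpha_j|=j\eta$ $(1\le j\le6)$ satisfies \eqref{eq:shifts}, and the $\delta_I$ are distinct on a dense subset of it. The left side of \eqref{eq:final} is holomorphic in the shifts. By continuity and the maximum principle, \eqref{eq:final} holds on the whole polydisc $|\alpha_j|\le j\eta$. The theorem follows on renaming $\eps$. \qed

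\section{The diagonal terms}\label{sec:diag}

We prove Proposition~\ref{prop:diag}. By the definition of $W$,
\[
\mathcal D=\sum_q\Psi\Big(\frac qQ\Big)\phi^\flat(q)\frac1{2\pi i}\int_{(1)}\gamma(s)q^{\delta+3s}\frac{\mathcal A\mathcal Z}{\mathcal B_q}(\tfrac12+s)\frac{ds}s .
\]
For $\tRe s\ge-\frac14+\eps$ we have $(\mathcal B_p/\mathcal Z_p)(\frac12+s)=1+O(p^{-1-\eps})$, so $(\mathcal A/\mathcal B_q)(\frac12+s)$ is holomorphic and $O(q^\eps)$. The poles of $\mathcal Z(\frac12+s)$ are cancelled by $\gamma(s)$. Move the contour to $\tRe s=-\frac14+\eps$. The residue at $0$ is $\Q(q;\al,\be)$, and the new line contributes $\lesssim Q^{5/4}$.

For the second formula, replace $\phi^\flat$ by $\frac12\phi^*$ at a cost $\lesssim Q$. As the shifts are small, $|\mathcal B_p(\frac12)|\ge\frac12$ for all $p$. The multiplicative function $\phi^*(q)/\mathcal B_q(\frac12)$ is thus $O(q^{1+\eps})$, and it equals $p+O(p^\eps)$ at a prime $p$. Its Dirichlet series is therefore $\zeta(s-1)$ times a series that converges absolutely for $\tRe s\ge\frac53$. Mellin inversion of $\Psi$ completes the proof. \qed

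\section{Balanced sums}\label{sec:bal}

\subsection{Bounding the non-principal characters}

One lemma covers all the non-principal characters that we shall meet. A function of $(m,n)$ is called multiplicative if it takes the value $1$ at $(1,1)$ and is the product over $p$ of its values at the $p$-parts of $m$ and $n$.

\begin{lem}\label{lem:np}
Let $d,R\le Q^4$, and let $f$ be smooth and compactly supported with $\int(|f|+|f''|)\lesssim1$. For each non-principal character $\psi$ to a modulus $r\le R$, let there be given
\begin{enumerate}
\item a function $V_\psi$ on $(0,\infty)$ with $x^jV_\psi^{(j)}(x)\lesssim_j(1+x/Q^3)^{-2}$ for all $j\ge0$;
\item a multiplicative function $\theta_\psi(m,n)$, bounded by $1$, with $\theta_\psi(p,1)=\psi(p)$ and $\theta_\psi(1,p)=\overline\psi(p)$ for $p\nmid d$.
\end{enumerate}
Then
\[
\sum_{r\le R}\ \sum_{\substack{\psi\Mod r\\ \psi\ne\psi_0}}\Big|\sum_{m,n}\frac{\lambda(m,n)\theta_\psi(m,n)}{\sqrt{mn}}f\Big(\log\frac mn\Big)V_\psi(mn)\Big|\lesssim R^2 .
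\]
\end{lem}

\begin{proof}
Let $\mathcal F_\psi(s_1,s_2)=\sum\lambda(m,n)\theta_\psi(m,n)m^{-s_1}n^{-s_2}$. The inner sum equals
\[
\frac1{4\pi^2i}\int_{\mathbb R}\int_{(1)}\widehat f\Big(\frac t{2\pi}\Big)\widetilde V_\psi(s)\,\mathcal F_\psi(\tfrac12+s+it,\tfrac12+s-it)\,ds\,dt,
\]
with the convention $\widehat f(\xi)=\int f(u)\ex(\xi u)\,du$. For $\tRe s_1,\tRe s_2\ge\frac12+\eps$, compare $\mathcal F_\psi$ with $\prod_jL(s_1+\alpha_j,\psi)L(s_2-\beta_j,\overline\psi)$. The quotient of the Euler factors is $1+O(p^{-1-\eps})$ if $p\nmid d$ and $O(1)$ if $p\mid d$. So the quotient of the two functions is holomorphic and $O(d^\eps)$, and we may move $s$ to $\tRe s=\eps$. There $\widetilde V_\psi(s)\lesssim(1+|s|)^{-4}$, while $\widehat f(t)\lesssim(1+t^2)^{-1}$. Bound the product of the six $L$-values by the sum of their sixth powers. Translating $t$ costs a factor $O(1+|s|^2)$, and Lemma~\ref{lem:sixth} finishes the proof.
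\end{proof}

\subsection{The complementary divisor}

This subsection is a condensed form of the argument of \cite{CIS}. Put $D=Q^{1/20}$ and write $u=\log(m/n)$. Fix a smooth function $U_0$ that vanishes near $0$ and equals $1$ outside $[-1,1]$, and let $U_1(u)=U(u)U_0(Q^2u)$. If $m\ne n$ and $mn\le Q^{3+\eps}$, then $|u|\ge Q^{-2}$. Hence
\[
\mathcal{BS}=\sum_{m,n}\frac{\lambda(m,n)}{\sqrt{mn}}U_1(u)\Delta(m,n)+O(1).
\]
By \eqref{eq:orth}, and because $\sum_{d\mid q}\mu(d)=0$,
\begin{equation}\label{eq:Delta}
\Delta(m,n)=\sum_{(dr,mn)=1}\mu(d)w_{mn}(dr)\Big(\frac{\phi(r)}2\sum_\pm\mathbf 1_{r\mid m\pm n}-1\Big).
\end{equation}
Integration by parts shows that, for $z$ in a fixed vertical strip,
\begin{equation}\label{eq:wt}
(x\partial/\partial x)^j\,\widetilde w_x(1+z)\lesssim_{j,A}Q^{1+\tRe z}(1+|z|)^{-A}(1+x/Q^3)^{-A}.
\end{equation}

\subsubsection*{The terms with $d>D$}
The bracket in \eqref{eq:Delta} is the sum of $\psi(m)\overline\psi(n)$ over the even non-principal characters modulo $r$. For a given $d$, we replace $U_1$ by $U$. This restores the terms $m=n$, which are trivially $\lesssim(Q/d)^2$. Lemma~\ref{lem:np} with $\theta_\psi=\psi(m)\overline\psi(n)\mathbf 1_{(mn,d)=1}$ and $V_\psi(x)=w_x(dr)$ then gives the same bound for the whole sum. The total over $d>D$ is $\lesssim Q^2/D=Q^{39/20}$.

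\subsubsection*{The terms with $d\le D$}
There are $x\phi(mn)/mn+O((mn)^\eps)$ integers $r\le x$ coprime to $mn$. So the $-1$ in \eqref{eq:Delta} contributes
\begin{equation}\label{eq:minus}
-\frac{\phi(mn)}{mn}\,\widetilde w_{mn}(1)\sum_{\substack{d\le D\\ (d,mn)=1}}\frac{\mu(d)}d
\end{equation}
to $\Delta(m,n)$, up to an error whose effect on $\mathcal{BS}$ is $\lesssim DQ^{3/2}$.

For the rest, write $g=(m,n)$, $m=g\m$ and $n=g\n$. The conditions on $r$ say that $r\mid\m\pm\n$ and $(r,g)=1$. We have $\phi(r)\mathbf 1_{(r,g)=1}=r\sum_{a\mid r}\mu(a)(a,g)/a$. Putting $|\m\pm\n|=rh$ and using Mellin inversion, we obtain
\[
\sum_{\substack{r\mid m\pm n\\ (r,mn)=1}}\phi(r)w_{mn}(dr)=\frac1{2\pi i}\int_{(-1)}\frac{\widetilde w_{mn}(1+z)\,k_z^\pm(u)}{d^{1+z}(mn)^{z/2}}\sum_{ah\mid\m\pm\n}\frac{\mu(a)(a,g)}a(gh)^z\,dz,
\]
where $k_z^\pm(u)=|e^{u/2}\pm e^{-u/2}|^{-z}$. We may impose $ah\le Q^4$. Since $(\m,\n)=1$, the condition $ah\mid\m\pm\n$ is detected by $\phi(ah)^{-1}\sum_{\psi\Mod{ah}}\psi(\m)\overline\psi(\mp\n)$.

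To the non-principal characters we apply Lemma~\ref{lem:np}, with $ah$ in dyadic ranges and
\[
\theta_\psi(m,n)=(a,g)g^z\psi(\m)\overline\psi(\n)\mathbf 1_{(mn,d)=1},
\]
\[
f=\frac{U_1k_z^\pm}{Z^{1/2}|z|^2},\qquad V_\psi(x)=\frac{|z|^4\,\widetilde w_x(1+z)}{Q^{3/2}x^{z/2}}.
\]
The hypotheses hold by \eqref{eq:wt} and because $\tRe z=-1$. In particular $f''(u)\ll1+1/|u|$, and $f$ is supported where $Q^{-2}\ll|u|\ll\log Q$. Each modulus arises from $\lesssim1$ pairs $(a,h)$, and the remaining factor $h^z/(a\phi(ah))$ is $\lesssim(ah)^{-2}$. So these characters contribute $\lesssim DQ^{3/2}Z^{1/2}=Q^{39/20}$.

For the principal characters we remove the condition $ah\le Q^4$, which trivially costs $\lesssim DZ^{1/2}Q^{-1}$. Summing geometric series at each prime gives
\[
\sum_{(ah,\m\n)=1}\frac{\mu(a)(a,g)(gh)^z}{a\phi(ah)}=\zeta(1-z)\mathcal K(z;m,n),\qquad\mathcal K=\prod_p\mathcal K_p,
\]
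where, for $p^{\nu_1}\,\|\,m$ and $p^{\nu_2}\,\|\,n$,
\begin{equation}\label{eq:Kp}
\mathcal K_p=\begin{cases}
1+(p^z-1)/(p^2-p)&\text{if }\nu_1=\nu_2=0,\\
p^{\nu_1z}\big(1+(p^{z-1}-1)/(p-1)\big)&\text{if }\nu_1=\nu_2>0,\\
p^{\min(\nu_1,\nu_2)z}(1-p^{z-1})&\text{if }\nu_1\ne\nu_2.
\end{cases}
\end{equation}
For $\tRe z\le1-\eps$ the product $\mathcal K$ is holomorphic and $O(g^{\tRe z}(mn)^\eps)$. Also $\mathcal K(0;m,n)=\phi(mn)/mn$. Move the contour to $\tRe z=1-\eps$. The pole of $\zeta(1-z)$ at $0$ produces a term that cancels \eqref{eq:minus}. On the new line we extend the sum to all $d$. By \eqref{eq:wt} this changes $\mathcal{BS}$ by
\[
\lesssim\frac{Q^2}D\sum_{g\le Q^4}\frac1g\sum_{\substack{\m,\n\le Q^4\\ \m\ne\n}}\frac1{\sqrt{\m\n}\,|\m-\n|}\lesssim\frac{Q^2}D .
\]
Finally we move the contour to $\tRe z=\eps$. Put $\mathcal K^*=\mathcal K\prod_{p\nmid mn}(1-p^{-1-z})$ and $k_z=\frac12(k_z^++k_z^-)$. We have shown that $\mathcal{BS}-\mathcal{MB}\lesssim Q^{39/20}$, where
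\begin{equation}\label{eq:MB}
\mathcal{MB}=\frac1{2\pi i}\int_{(\eps)}\zeta(1-z)\sum_{m,n}\lambda(m,n)\mathcal K^*(z;m,n)\,\frac{\widetilde w_{mn}(1+z)U_1(u)k_z(u)}{(mn)^{(1+z)/2}}\,dz .
\end{equation}

\subsection{The shape of the main terms}

Regard the fraction in \eqref{eq:MB} as a function of real $m,n>0$. Changing variables to $mn$ and $u$ shows that its Mellin transform at $(s_1,s_2)$ is
\[
\frac{\gamma(s)}{2s}\widetilde\Psi(\omega)Q^\omega J(z,\xi),\qquad J(z,\xi)=\int_{\mathbb R}U_1(u)k_z(u)e^{\xi u}\,du,
\]
provided that $\tRe s>0$. Here
\[
s=\tfrac12(s_1+s_2-1-z),\qquad\xi=\tfrac12(s_1-s_2),\qquad\omega=1+z+\delta+3s .
\]
The product $\gamma(s)\widetilde\Psi(\omega)$ decays rapidly in both $s$ and $z$. For $\tRe z=\eps$ and $|\tRe\xi|\le1$, at most two integrations by parts give
\[
J(z,\xi)\lesssim(1+|z|)^2Z^{|\tRe\xi|}\min\Big(1,\frac1{|\xi|},\frac{Q^2}{|\xi|^2}\Big)\lesssim\frac{(1+|z|)^2Z^{|\tRe\xi|}}{(1+|\xi|)^{1+\eps}} .
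\]
Write
\begin{equation}\label{eq:F}
\sum_{m,n}\frac{\lambda(m,n)\mathcal K^*(z;m,n)}{m^{s_1}n^{s_2}}=\mathcal R(s_1,s_2;z)\prod_{j=1}^3\zeta(s_1+\alpha_j)\zeta(s_2-\beta_j).
\end{equation}
For $\tRe z=\eps$ and $\tRe s_1,\tRe s_2\ge\frac12+\eps$, the Euler factors of $\mathcal R$ are $1+O(p^{-1-\eps/2})$ by \eqref{eq:Kp}. So $\mathcal R$ is holomorphic and bounded there.

Apply Mellin inversion in \eqref{eq:MB} on the lines $\tRe s_1=\tRe s_2=1+\eps$. Move $s_2$ to the line $\frac12+\eps$, and in the three residues move $s_1$ to that line as well. In each leftover integral we have $\tRe\omega=\frac74+O(\eps)$ and $|\tRe\xi|=\frac14+O(\eps)$. Moreover only three of the zeta factors in \eqref{eq:F} lie in the critical strip, and they are at height $|\xi|+O(1+|s|+|z|)$. The fourth moment bound $\int_0^T|\zeta(\sigma+it)|^4dt\ll T$ for $\frac12+\frac\eps2\le\sigma\le\frac34$ \cite[Theorem 7.5]{Ti} gives
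\[
\int_{\mathbb R}|\zeta(\sigma+it)|^3(1+|t|)^{-1-\eps}\,dt\ll1 .
\]
Hence the leftover integrals are $\lesssim Q^{7/4}Z^{1/4}=Q^{39/20}$.

There remain the nine double residues at $(s_1,s_2)=(1-\alpha_i,1+\beta_j)$. Apart from a bounded factor that depends only on the shifts, each is
\begin{equation}\label{eq:res}
\int_{(\eps)}\zeta(1-z)\mathcal R(1-\alpha_i,1+\beta_j;z)\frac{\gamma(s)}{s}\widetilde\Psi(\omega)Q^\omega J(z,\xi)\,dz,
\end{equation}
where now
\[
2s=1-z-\alpha_i+\beta_j,\qquad 2\xi=-\alpha_i-\beta_j,\qquad\omega=2+\delta-\alpha_i+\beta_j+s .
\]

We continue $\mathcal R$ to the strip $\eps\le\tRe z\le\frac54$. Let $A=\sum_{i'}p^{\alpha_i-\alpha_{i'}}$ and $B=\sum_{j'}p^{\beta_{j'}-\beta_j}$, with $1\le i',j'\le3$. In the Euler factor of \eqref{eq:F}, the terms with $\max(\nu_1,\nu_2)\ge2$ are $O(p^{-4/3})$ by \eqref{eq:Kp}. So that factor is
\[
1+p^{z-2}+(1-p^{z-1})\frac{A+B}p+ABp^{z-2}+O(p^{-1-\eps}),
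\]
and the Euler factor of $\mathcal R$ is $1+(A-1)(B-1)p^{z-2}+O(p^{-1-\eps})$. Thus $\mathcal R$ is a bounded holomorphic function times
\[
\prod_{i'\ne i}\ \prod_{j'\ne j}\zeta(1+2s+\alpha_{i'}-\beta_{j'}).
\]
These four poles are cancelled by the factors of $\gamma(s)$ with indices $(i',j')$.

Next we replace $J$ in \eqref{eq:res} by $J_0(z)=\int_{\mathbb R}k_z(u)e^{\xi u}du$, which converges for $\eps\le\tRe z<1$ and does not depend on $Q$. The difference has two parts. The part with $|u|\le Q^{-2}$ contributes $\lesssim Q^{5/2}Q^{-2}$. For the part with $|u|\ge\log Z$ we move to $\tRe z=1-\eps$, crossing no pole, and get $\lesssim Q^2Z^{-1/2}$.

On subtracting $\frac12|u|^{-z}$ from the integrand for $|u|\le1$, we see that $J_0$ continues to $\tRe z\le\frac54$ with polynomial growth. Its only pole is a simple one at $z=1$, and this is cancelled by the factor of $\gamma(s)$ with indices $(i,j)$. We may therefore move the contour to $\tRe z=\frac54$, where the integral is $\lesssim Q^{15/8}$. The only pole crossed is the simple pole at $s=0$. Since $Q$ now enters only through $Q^\omega$, the residue is a constant multiple of $Q^{2+\delta-\alpha_i+\beta_j}$. This proves Proposition~\ref{prop:bal}. \qed

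\section{Unbalanced sums}\label{sec:unbal}

We deduce Proposition~\ref{prop:unbal} from the following estimate, whose proof is in Section~\ref{sec:kloo}.

\begin{prop}\label{prop:kloo}
Let $a,t$ be positive integers and let $1\ll C,G,K\le Q^{O(1)}$. Let $\Phi$ be flat at $C$, and let $(b_g)$ be any complex sequence supported on multiples of $t$ with $g\asymp G$. Then
\[
\sum_{|k|\le K}\Big|\sum_{c\equiv0\Mod a}\Phi(c)\sum_{(g,c)=1}b_gS(k,\overline g;c)\Big|^2\lesssim\Big(KC\Big(C+\frac Gt\Big)+\frac{C^3K^{1/2}}{G^{1/2}}+\frac{C^4G}{K^{1/2}}\Big)\|b\|^2 .
\]
\end{prop}

\subsection{Initial manipulations}

We dualize before summing over $\chi$, so that primitivity enters only through the next lemma.

\begin{lem}\label{lem:gauss}
For any integer $k$ and any $g$ coprime to $q$,
\begin{align}
\sumsq\tau(\chi)^3\cb(k)&\ll q^{2+2\eps},\label{eq:tau3}\\
\frac1q\ \sumsq\tau(\chi)^2\chi(g)\cb(k)&=\sum_{\substack{dr=q\\ (d,r)=1}}\frac{\mu^2(d)\fr_d(k)}d\,\frac{\phi(r)}r\,S(k,\overline{d^2g};r).\label{eq:tau2}
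\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:tau3} we may assume that $(k,q)=1$. By \eqref{eq:orth} the sum is
\[
\sum_{dr=q}\mu(d)\phi(r)\sumstar_{\substack{n\Mod q\\ n\equiv k\Mod r}}\mathrm{Kl}_3(n;q).
\]
The inner sum has at most $d$ terms, and Lemma~\ref{lem:WD} applies.

For primitive $\chi$ and every $k$ we have $\tau(\chi)\cb(k)=\sum_x\chi(x)\ex(kx/q)$. So the left side of \eqref{eq:tau2} is
\[
\frac1q\sum_{dr=q}\mu(d)\phi(r)\sumstar_{\substack{x,y\Mod q\\ gxy\equiv1\Mod r}}\ex\Big(\frac{kx+y}q\Big).
\]
If a prime $p$ divides both $d$ and $r$, the substitution $y\mapsto y+q/p$ shows that the inner sum vanishes. Otherwise it equals $\fr_d(k)\mu(d)S(k,\overline{d^2g};r)$ by the Chinese remainder theorem.
\end{proof}

By symmetry it is enough to treat the part of $\mathcal{US}$ with $m>n$. Open $\sigma(m;\al)$, and apply smooth dyadic partitions to $n$ and to the three factors of $m$. We are left with $\lesssim1$ sums, each of which is a factor $\lesssim1$ times
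\[
\mathcal T=\frac1{\sqrt{MN}}\sum_q\ \sumbq\ \sum_{m_1,m_2,g,n}\sigma(n;-\be)\chi(m_1m_2g)\cb(n)F(m_1,m_2,g,n,q).
\]
Here $F$ is flat at $(M_1,M_2,G,N,Q)$ and $M=M_1M_2G$. Taking $g$ to be the shortest factor, we have
\begin{equation}\label{eq:ranges}
G^3\le M,\qquad MN\lesssim Q^3,\qquad N/M\ll Q^{-4/5}.
\end{equation}
For $V$ flat at $X$ and $\chi$ primitive, Poisson summation reads
\begin{equation}\label{eq:poisson}
\sum_m\chi(m)V(m)=\tau(\chi)\sum_{k\ne0}\cb(k)\int V(qy)\ex(-ky)\,dy .
\end{equation}
The integral is over $y\asymp X/Q$, and the terms with $|k|>Q^{1+\eps}/X$ are negligible.

\subsection{The case $G>Q^{17/20}$}

Apply \eqref{eq:poisson} to $m_1$, $m_2$ and $g$. Each time, the number of frequencies times the length of the integral is $\lesssim1$. Use \eqref{eq:tau3}, and sum trivially over $n$ and $q$. By \eqref{eq:ranges},
\[
\mathcal T\lesssim\frac{Q^3N}{\sqrt{MN}}\lesssim\frac{Q^{9/2}}M\le\frac{Q^{9/2}}{G^3}\le Q^{39/20}.
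\]

\subsection{The case $G\le Q^{17/20}$}

Apply \eqref{eq:poisson} to $m_1$ and $m_2$ only, with frequencies $k_1$ and $k_2$. For fixed $y_1,y_2$ the weight $F(qy_1,qy_2,g,n,q)$ is flat at $(G,N,Q)$, and we separate $g$ and $n$. Put $k=\pm k_1k_2n$, where the sign comes from detecting the even characters. Then $0<|k|\le K_0$ with $K_0\asymp Q^{2+2\eps}N/(M_1M_2)$. Since $M_1M_2/(Q\sqrt{MN})\lesssim(GK_0)^{-1/2}$, it suffices to bound
\[
\mathcal T'=\frac1{\sqrt{GK_0}}\sum_{0<|k|\le K_0}\rho_k\sum_{g\asymp G}b_g\sum_q\frac{\Phi(q)}q\ \sumsq\tau(\chi)^2\chi(g)\cb(k),
\]
where $\rho_k\lesssim1$, $|b_g|\le1$ and $\Phi$ is flat at $Q$. By \eqref{eq:ranges},
\[
K_0\lesssim\frac{Q^2GN}M\ll Q^{6/5}G\qquad\text{and}\qquad K_0\lesssim Q^2(MN)^{1/6}\Big(\frac NM\Big)^{5/6}\lesssim Q^{11/6}.
\]
Hence $K_0\le K:=\min(Q^{19/10},Q^{9/5}G)$.

Insert \eqref{eq:tau2} and write $\phi(r)/r=\sum_{a\mid r}\mu(a)/a$. From $|\fr_d(k)|\le(d,k)$ we get $\sum_k|\rho_k\fr_d(k)|^2\lesssim dK_0$. Cauchy's inequality in $k$ now gives
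\[
\mathcal T'\lesssim\sum_{a,d\ll Q}\frac1a\Big(\frac{\Sigma_{a,d}}{dG}\Big)^{1/2},\qquad
\Sigma_{a,d}=\sum_{|k|\le K}\Big|\sum_{r\equiv0\Mod a}\Phi(dr)\sum_{\substack{(g,d)=1\\ (d^2g,r)=1}}b_gS(k,\overline{d^2g};r)\Big|^2 .
\]
Apply Proposition~\ref{prop:kloo} with $C=Q/d$, with $t=d^2$, and with $d^2G$ in place of $G$. It gives
\[
\Sigma_{a,d}\lesssim\frac Gd\Big(KQ^2+\frac{Q^3K^{1/2}}{G^{1/2}}+\frac{Q^4G}{K^{1/2}}\Big)\ll\frac GdQ^{39/10}.
\]
Therefore $\mathcal T'\lesssim Q^{39/20}\sum_{a,d\ll Q}(ad)^{-1}\lesssim Q^{39/20}$, and Proposition~\ref{prop:unbal} follows. \qed

\section{Averages of Kloosterman sums}\label{sec:kloo}

\subsection{A family of exponential sums}

If $(b_g)$ is supported on multiples of $t$ with $g\ll G$, then Parseval's identity and Cauchy's inequality give
\begin{equation}\label{eq:parseval}
\sum_{d\Mod c}\Big|\sum_{(g,c)=1}b_g\ex\Big(\frac{d\overline g}c\Big)\Big|^2\ll\Big(c+\frac Gt\Big)\|b\|^2 .
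\end{equation}

Let $h\ge1$. For a reduced class $u$ modulo $h$, consider the lattice
\[
\Lat_u=\{(c_1,c_2)\in\ZZ^2:\ c_2\equiv uc_1\Mod h\}.
\]
For $g\ge1$ and any integers $c_1,c_2$, define
\[
f_u(c_1,c_2;g)=\sum_{\substack{x\Mod{gh}\\ x\equiv u\Mod h\\ xc_1\equiv c_2\Mod{gh}}}\ex\Big(-\frac x{gh}\Big).
\]
This vanishes off $\Lat_u$. On $\Lat_u$, put $d=(c_2-uc_1)/h$ and $x=u+hs$, so that $s$ runs over the solutions of $sc_1\equiv d\Mod g$. These are permuted by $s\mapsto s+g/(g,c_1)$, so the sum vanishes unless $(g,c_1)=1$. In that case $s\equiv d\overline{c_1}$. The reciprocity law $\overline{c_1}/g+\overline g/c_1\equiv1/(c_1g)\Mod1$ then gives
\begin{equation}\label{eq:f}
f_u(c_1,c_2;g)=\mathbf 1_{(g,c_1)=1}\,\ex\Big(\frac{d\overline g}{c_1}-\frac{c_2}{c_1gh}\Big)\qquad\text{for }(c_1,c_2)\in\Lat_u,\ c_1\ne0 .
\end{equation}
For $v=(c_1,c_2)\in\ZZ^2$ put
\[
P_h(v;g_1,g_2)=\sumstar_{u\Mod h}f_u(c_1,c_2;g_1)f_{\overline u}(c_2,c_1;g_2).
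\]
Note that $P_h(0;g_1,g_2)$ equals $S(1,1;h)$ if $g_1=g_2=1$, and is zero otherwise. We need two properties of $P_h$. The first is Parseval's bound, uniformly in $h$.

\begin{lem}\label{lem:mean}
If $b'$ and $b''$ are supported on $g\ll G$, then for all $h\ge1$ and $L>0$,
\[
\sum_{0<|v|\le L}\Big|\sum_{g_1,g_2}b'_{g_1}b''_{g_2}P_h(v;g_1,g_2)\Big|\ll L(L+G)\log(2+G)\,\|b'\|\,\|b''\| .
\]
\end{lem}

\begin{proof}
We may assume that $L\ge1$. By Cauchy's inequality it suffices to show that
\[
\sumstar_{u\Mod h}\ \sum_{\substack{v\in\Lat_u\\ 0<|v|\le L}}\Big|\sum_gb_gf_u(c_1,c_2;g)\Big|^2\ll L(L+G)\log(2+G)\|b\|^2 .
\]
When $c_1=0$ we must have $g=1$ and $h\mid c_2$, so these terms give at most $2L|b_1|^2$.

Now fix $c_1\ne0$, and fix the integer part $N$ of $c_2/c_1=u+hd/c_1$. There are $O(L/|c_1|)$ choices of $N$. Take $1\le u\le h$. Then each class of $d$ modulo $c_1$ arises from at most one pair $(u,c_2)$: if $d=d_0+c_1l$, then $N$ determines $u+hl$, and hence both $u$ and $l$. In \eqref{eq:f}, expand
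\[
\ex\Big(-\frac{c_2}{c_1gh}\Big)=\sum_{\nu\ge0}\frac{(-2\pi i)^\nu(c_2/c_1-N)^\nu}{\nu!}\cdot\frac{\ex(-N/gh)}{(gh)^\nu},
\]
and absorb the last fraction into $b_g$. By Minkowski's inequality and \eqref{eq:parseval}, the pair $(c_1,N)$ contributes $O((|c_1|+G)\|b\|^2)$. It remains to sum over $N$ and $c_1$.
\end{proof}

The second property is that Poisson summation reproduces $P_h$. We write $v^\perp=(c_2,-c_1)$.

\begin{lem}\label{lem:dual}
Let $\Omega$ be a Schwartz function on $\mathbb R^2$. Suppose that $a\mid h$ and $(a,g_1g_2)=1$, and put $m_\kappa=ahg_1g_2/\kappa$. Then
\[
\sum_{v\in a\ZZ^2}\Omega(v)P_h(v;g_1,g_2)=\sum_{\ell\mid(g_1,g_2)}\sum_{\kappa\mid\ell}\frac{\mu(\ell/\kappa)}{m_\kappa}\sum_{v\in a\ZZ^2}\widehat\Omega\Big(\frac{v^\perp}{m_\kappa}\Big)P_{h\ell}\Big(v;\frac{g_1}\ell,\frac{g_2}\ell\Big).
\]
\end{lem}

\begin{proof}
By definition, $P_h$ is a combination of indicator functions of lattices:
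\begin{equation}\label{eq:lattices}
P_h(v;g_1,g_2)=\sum_{\substack{x\Mod{g_1h},\ y\Mod{g_2h}\\ xy\equiv1\Mod h}}\ex\Big(-\frac x{g_1h}-\frac y{g_2h}\Big)\mathbf 1_{v\in\Lat(x,y)},
\end{equation}
where $\Lat(x,y)$ is given by $c_2\equiv xc_1\Mod{g_1h}$ and $c_1\equiv yc_2\Mod{g_2h}$. With $c_2=xc_1+g_1hl$, the second congruence becomes $(xy-1)c_1+yg_1hl\equiv0\Mod{g_2h}$. Since $y$ is coprime to $xy-1$, the index of $\Lat(x,y)$ in $\ZZ^2$ is $hg_1g_2/\kappa$, where
\[
\kappa=\big(g_1,g_2,(xy-1)/h\big).
\]
Inside $\Lat_x$, the sublattices $\Lat(x,y)$ and $\Lat_x\cap a\ZZ^2$ have the coprime indices $g_1g_2/\kappa$ and $a$. So $\Lat=\Lat(x,y)\cap a\ZZ^2$ has index $m_\kappa$ in $\ZZ^2$. The dual of a plane lattice is its rotation through a right angle, divided by its covolume. Hence
\[
\sum_{v\in\Lat}\Omega(v)=\frac1{m_\kappa}\sum_{v\in\Lat}\widehat\Omega\Big(\frac{v^\perp}{m_\kappa}\Big).
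\]
Sort the pairs $(x,y)$ by $\kappa$. A given value of $\kappa$ is detected by summing $\mu(\ell/\kappa)$ over the multiples $\ell$ of $\kappa$ such that $\ell\mid(g_1,g_2)$ and $xy\equiv1\Mod{h\ell}$. By \eqref{eq:lattices}, the sum over $x$ and $y$ under this congruence is $P_{h\ell}(v;g_1/\ell,g_2/\ell)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:kloo}}

We may assume that $b_g=0$ unless $(g,a)=1$. For $(n,c)=1$ put $B(n,c)=\sum_{(g,c)=1}b_g\ex(\overline{ng}/c)$. The inner sum in the proposition is
\[
\sum_{c\equiv0\Mod a}\Phi(c)\sumstar_{n\Mod c}B(n,c)\ex\Big(\frac{kn}c\Big).
\]
Choose an even Schwartz function $w\ge0$ with $w\ge1$ on $[-1,1]$ and with $\widehat w$ compactly supported. Insert $w(k/K)$, expand the square and apply Poisson summation in $k$. This bounds the left side of the proposition by $K\sum_{h\in\ZZ}\mathcal E(h)$, where
\[
\mathcal E(h)=\sum_{c_1,c_2\equiv0\Mod a}\widehat w\Big(\frac{Kh}{c_1c_2}\Big)\Phi(c_1)\overline{\Phi(c_2)}\sum_{n_1c_2-n_2c_1=h}B(n_1,c_1)\overline{B(n_2,c_2)} .
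\]
The inner sum is over integers with $(n_1,c_1)=(n_2,c_2)=1$, the pair $(n_1,n_2)$ being taken modulo $\ZZ(c_1,c_2)$. We have $\mathcal E(-h)=\overline{\mathcal E(h)}$, and $\mathcal E(h)=0$ unless $a\mid h$ and $|h|\le H$, where $H\asymp C^2/K$. If $h=0$ then $c_1=c_2$ and $n_1=n_2$, so \eqref{eq:parseval} gives $\mathcal E(0)\ll C(C+G/t)\|b\|^2$. We shall prove that
\begin{equation}\label{eq:Eh}
\mathcal E(h)\lesssim\Big(\frac{C^2}{\sqrt{hG}}+CG\sqrt{ah}\Big)\|b\|^2\qquad\text{for }1\le h\le H,\ a\mid h .
\end{equation}
The sum of \eqref{eq:Eh} over these $h$ is $\lesssim(C^2(H/G)^{1/2}+CGH^{3/2})\|b\|^2$, which gives the proposition.

\subsubsection*{Reduction to $P_h$}
The vectors $(n_1,n_2)$ and $v=(c_1,c_2)$ span a lattice of index $h$, both of whose coordinate projections are onto $\ZZ$. Such lattices are exactly the $\Lat_u$ with $(u,h)=1$. Conversely, a primitive vector $v$ of $\Lat_u$ extends to a basis of determinant $h$, uniquely modulo $\ZZ v$. So the inner sum in $\mathcal E(h)$ is a sum over those $u$ for which $v$ is a primitive vector of $\Lat_u$. From $n_1c_2-n_2c_1=h$ and $n_2\equiv un_1\Mod h$ we get
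\[
n_1\,\frac{c_2-uc_1}h\equiv1\Mod{c_1},\qquad n_2\,\frac{c_1-\overline uc_2}h\equiv-1\Mod{c_2}.
\]
By \eqref{eq:f}, therefore,
\[
B(n_1,c_1)\overline{B(n_2,c_2)}=\sum_{g_1,g_2}b_{g_1}\overline{b_{g_2}}\,f_u(c_1,c_2;g_1)f_{\overline u}(c_2,c_1;g_2)\,\ex\Big(\frac{c_2}{c_1g_1h}+\frac{c_1}{c_2g_2h}\Big).
\]
Multiply the last exponential by the weight in $\mathcal E(h)$ and by smooth cutoffs to $g_1,g_2\asymp G$. The product is flat at $(C,C,G,G)$, and we separate $g_1$ and $g_2$.

Next we detect the primitivity of $v$ by M\"obius inversion. For $v\in\Lat_u$, formula \eqref{eq:f} shows that replacing $v$ by $jv$ multiplies the product of $f_u$ and $f_{\overline u}$ above by $\mathbf 1_{(g_1g_2,j)=1}$. It is thus enough to prove the bound \eqref{eq:Eh} for $\sum_{j\ll C}|\mathcal E_j|$, where
\[
\mathcal E_j=\sum_{(g_1g_2,j)=1}b'_{g_1}b''_{g_2}\sum_{v\in a'\ZZ^2}\Omega(jv)P_h(v;g_1,g_2).
\]
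Here $a'=a/(a,j)$, $|b'_g|=|b''_g|=|b_g|$, and $\Omega$ is flat at $(C,C)$.

\subsubsection*{Two bounds for $\mathcal E_j$}
Lemma~\ref{lem:mean} gives at once
\begin{equation}\label{eq:direct}
\mathcal E_j\lesssim\frac Cj\Big(G+\frac Cj\Big)\|b\|^2 .
\end{equation}
For a second bound, apply Lemma~\ref{lem:dual} to the function $v\mapsto\Omega(jv)$, with $a'$ in place of $a$. The frequency $v=0$ survives only when $g_1=g_2=\ell$. By Weil's bound it contributes
\[
\ll\frac{C^2}{j^2}\sum_g|b_g|^2\frac{\phi(g)}{hg^2}|S(1,1;hg)|\lesssim\frac{C^2}{j^2\sqrt{hG}}\|b\|^2 .
\]
For the frequencies $v\ne0$, fix $\kappa$ and $\ell$, and put $L=ja'hG^2/(\kappa C)$. For $g_1,g_2\asymp G$ the weight satisfies
\[
\frac1{j^2m_\kappa}\widehat\Omega\Big(\frac{v^\perp}{jm_\kappa}\Big)\ll\frac C{jL}\Big(1+\frac{|v|}L\Big)^{-3},
\]
and so do its derivatives with respect to the operators $g_i\partial/\partial g_i$. Separate $g_1$ and $g_2$ by \eqref{eq:sep}, and apply Lemma~\ref{lem:mean} to $P_{h\ell}$ with the radii $L,2L,4L,\dots$. These frequencies contribute
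\[
\lesssim\frac Cj(G+L)\sum_{g\equiv0\Mod\ell}|b_g|^2 .
\]
Summing over $\kappa$ and $\ell$ costs only a divisor function. Hence
\begin{equation}\label{eq:dualbound}
\mathcal E_j\lesssim\frac{C^2}{j^2\sqrt{hG}}\|b\|^2+\frac Cj\Big(G+\frac{jahG^2}C\Big)\|b\|^2 .
\end{equation}
The smaller of $C/j$ and $jahG^2/C$ is at most their geometric mean $G\sqrt{ah}$. Taking the better of \eqref{eq:direct} and \eqref{eq:dualbound} for each $j$, and summing over $j\ll C$, we obtain \eqref{eq:Eh}. This proves Proposition~\ref{prop:kloo}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
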